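\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{{\cal A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\p}{{\mathfrak p}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pd}{pdim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\title{Chern polynomials which characterize locally free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For a locally free arrangement $\A$ in $\PP^n$, Musta\c t\u a and Schenck proved that the Chern polynomial of the sheaf $\widetilde{\Omega^1}$ of logarithmic one forms is the truncated Poincar\'e polynomial. We strengthen this to an equivalence, for every $n$ and over every field: $\A$ is locally free if and only if $\widetilde{\Omega^1}$, its dual and its sheaf of endomorphisms have the Chern polynomials predicted by the Poincar\'e polynomial. For an arbitrary arrangement, the first degree in which one of these predictions fails is exactly the codimension of the non-free locus. Local freeness is also equivalent to the validity of the original formula on every free flat. In characteristic two, we prove that the Chern polynomials of the sheaves of logarithmic $p$-forms alone characterize local freeness.
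\end{abstract}

\section{Introduction}

The logarithmic one forms along an arrangement $\A$ of hyperplanes in $\PP^n$ make up a reflexive sheaf, and $\A$ is locally free when this sheaf is a vector bundle. In that case Musta\c t\u a and Schenck \cite{ms} show that its Chern polynomial is the Poincar\'e polynomial $\pi(\A,t)$ modulo $t^{n+1}$. This extends Terao's factorization theorem \cite{t}. Aluffi \cite{al} interprets the formula through Chern--Schwartz--MacPherson classes, and Liao \cite{liao} proves it in that form for free divisors with Jacobian ideal of linear type.

The work closest to ours is that of Denham and Schulze \cite{ds}, over ${\bf C}$. They prove that the two polynomials agree in degrees below the codimension of the non-free locus. For a locally tame arrangement with finitely many non-free points, they show that the difference is a sum of positive local terms; Pham \cite{ph} gives the analogue for derivations. Denham and Schulze deduce a converse to the theorem of Musta\c t\u a and Schenck for these arrangements, which include all those in $\PP^3$ (\cite{ds}, Corollary 5.15). Without tameness the local terms take both signs, already in $\PP^4$ (Example~\ref{ex:signs}). The intersection lattice cannot decide local freeness in general either: this follows from Remark 3.5 of \cite{ms} and Tsujie's counterexample \cite{ts} to Terao's conjecture over ${\bf F}_{121}$.

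Our first aim is a converse with no assumption on tameness, the non-free locus, the dimension or the field. If $\A$ is locally free, then $\pi(\A,t)$ also gives the Chern polynomials of the tensor constructions on $\widetilde{\Omega^1}$ and of its restrictions to flats. We find combinations of these identities to which every non-free flat of least rank contributes with the same sign. The source of the sign is the positivity of partial Euler characteristics, due to Serre \cite{se} and Lichtenbaum \cite{li}, which we apply to the transpose of Auslander and Bridger \cite{ab}. The resulting criteria are numerical counterparts of Auslander's tests for freeness by the depth of tensor products \cite{au}.

Our second aim is a converse which uses only the modules $\Omega^p$ occurring in the formula of Solomon and Terao \cite{st}. We obtain it, for every $n$, in characteristic two. There the Frobenius functor relates the symmetric and exterior squares, an idea used by VandeBogert and Walker \cite{vw} for the total rank conjecture, following Walker \cite{w}. We have not been able to decide whether the $\Omega^p$ alone suffice in other characteristics when $n\ge4$. The precise statements are given at the end of the next section.

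\section{Arrangements and Logarithmic Modules}\label{sec:arr}

Let $k$ be any field, let $V=k^{n+1}$ with $n\geq 1$, and put $S=\Sym(V^*)$. Modules are finitely generated, $M^*=\Hom_S(M,S)$, and $\ell$ denotes length. Throughout, $\A$ is an essential central arrangement of $d$ hyperplanes in $V$, with defining polynomial $Q$. Our general reference is Orlik and Terao \cite{ot}; results of \cite{ms} are numbered as in the arXiv version.

A {\it flat} is an intersection $X$ of hyperplanes of $\A$, with $V$ included. Its rank is its codimension, its ideal is $I_X$, and $S_X=S/I_X$. The hyperplanes containing $X$ form the arrangement $\A_X$. With $\mu$ the M\"obius function of the lattice of flats, we write
$$\pi(\A,t)=\sum_X\mu(X)(-t)^{{\rm rank}\,X}=\sum_{i=0}^{n+1}\pi_it^i=\prod_{i=0}^n(1+a_it).$$
Here the $a_i$ are complex numbers, and their sum is $d$.

The module $D^p$ consists of the polynomial $p$-vector fields $\theta$ such that $Q$ divides $\theta(Q,f_2,\ldots,f_p)$ for all $f_i\in S$. The module $\Omega^p$ consists of the rational $p$-forms $\omega$ such that $Q\omega$ and $Q\,d\omega$ are polynomial. We give $\partial/\partial x_i$ and $dx_i$ degree zero. The arrangement is {\it free} if $D^1$ is free, and then Terao's theorem says that $D^1\simeq\bigoplus S(-a_i)$. We call a flat $X$ free if $\A_X$ is free, and $\A$ is {\it locally free} if every nonzero flat is free.

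\begin{defn}
Let $\rho=\rho(\A)$ be the least rank of a non-free flat, with $\rho=\infty$ if $\A$ is free.
\end{defn}

Thus $\A$ is locally free if and only if $\rho\ge n+1$. We need the following facts (\cite{ms}, Proposition 3.2 and the proofs of Theorem 3.3 and Proposition 3.9). The modules $D^p$ and $\Omega^p$ are dual to each other, hence reflexive. The modules $D^1$ and $\Omega^1$ fail to be free precisely at the primes containing $I_X$ for some non-free flat $X$. At all other primes, the maps $\wedge^pD^1\to D^p$ and $\wedge^p\Omega^1\to\Omega^p$ are isomorphisms.

A reflexive $S$-module is free at primes of height at most two, so $\rho\ge3$. It is also determined by its restriction to the complement of any closed set of codimension at least two. Hence
\begin{equation}\label{eq:hull}
\Omega^p=(\wedge^p\Omega^1)^{**},\qquad D^p=(\wedge^pD^1)^{**},\qquad \Omega^{n+1-p}\simeq D^p(d),
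\end{equation}
the last map being contraction with $dx_0\wedge\cdots\wedge dx_n/Q$. We will also use the modules of logarithmic tensors
$$\End(\Omega^1)=\Hom_S(\Omega^1,\Omega^1)\qquad\mbox{and}\qquad T^m=\big((\Omega^1)^{\otimes m}\big)^{**},\quad m\ge1.$$

Let $P(M;z)$ be the Hilbert series of a graded module $M$.

\begin{thm}[Solomon and Terao, \cite{st}]\label{thm:st}
$$\sum_{i=0}^{n+1}\pi_i(-s)^{n+1-i}=\lim_{z\to1}\sum_{p=0}^{n+1}P(D^p;z)\,(s(z-1)-1)^p.$$
\end{thm}

\begin{thm}[Musta\c t\u a and Schenck, \cite{ms}, Theorem 5.1]\label{thm:ms}
For a locally free arrangement, $c_t(\widetilde{\Omega^1})\equiv\pi(\A,t)\bmod t^{n+1}$.
\end{thm}

The splitting principle now suggests a definition.

\begin{defn}\label{def:exp}
The expected roots of the logarithmic modules are the following families of numbers:
$$\begin{array}{lll}
\Omega^p: & a_{i_1}+\cdots+a_{i_p}, & i_1<\cdots<i_p,\\
D^p: & -a_{i_1}-\cdots-a_{i_p}, & i_1<\cdots<i_p,\\
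\End(\Omega^1): & a_i-a_j, & \mbox{all } i,j,\\
T^m: & a_{i_1}+\cdots+a_{i_m}, & \mbox{all } i_1,\ldots,i_m.
\end{array}$$
Such a module $M$ has the expected Chern polynomial if $c_t(\widetilde M)\equiv\prod_b(1+bt)\bmod t^{n+1}$, where $b$ runs over its expected roots.
\end{defn}

For a nonzero free flat $Y$, put $\Omega^1_Y=\Hom_S(D^1,S_Y)$. This is a reflexive $S_Y$-module of rank $n+1$. Away from the non-free flats, its sheaf on $\PP(Y)$ is the restriction of $\widetilde{\Omega^1}$. Our main result is the following.

\begin{thmn}
For any arrangement over any field, the following are equivalent:
\begin{enumerate}
\item $\A$ is locally free.
\item $\Omega^1$, $D^1$ and $\End(\Omega^1)$ have the expected Chern polynomials.
\item $\Omega^1$ and $T^m$ have the expected Chern polynomials, for some $m\ge n-1$.
\item $c_t(\widetilde{\Omega^1_Y})\equiv\pi(\A,t)\bmod t^{\dim Y}$ for every nonzero free flat $Y$.
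\end{enumerate}
\end{thmn}

We prove more precisely that the three identities in (2) hold below degree $\rho$ and never all hold in degree $\rho$ (Theorem~\ref{thm:range}). For differential forms we prove

\begin{thmn}
If ${\rm char}\,k=2$, then $\A$ is locally free if and only if every $\Omega^p$ has the expected Chern polynomial. It is enough to test $p=1,2,n-1,n$.
\end{thmn}

\section{Chern characters of reflexive modules}\label{sec:ch}

No arrangement appears in this section, and $\rho$ is any integer with $2\le\rho\le n+1$. For a graded $S$-module $M$, define
$$\ch(M)=(1-e^{-t})^{n+1}P(M;e^{-t})\in{\bf Q}[[t]].$$
This is additive on exact sequences, and $\ch(S(a))=e^{at}$. From a graded free resolution we see that $\ch(M)$ modulo $t^{n+1}$ is the Chern character of $\widetilde M$, and that
\begin{equation}\label{eq:prod}
\ch(M)\ch(N)=\sum_{i\ge0}(-1)^i\ch(\Tor_i^S(M,N)).
\end{equation}
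If $\ch_j(M)$ is the coefficient of $t^j$, then
$$\log c_t(\widetilde M)=\sum_{j=1}^n(-1)^{j-1}(j-1)!\,\ch_j(M)\,t^j.$$
So for $M$ of rank $r$, the congruence $c_t(\widetilde M)\equiv\prod_{i=1}^r(1+b_it)$ modulo $t^{n+1}$ is equivalent to $\ch(M)\equiv\sum_{i=1}^r e^{b_it}$ modulo $t^{n+1}$.

If a graded module $C$ is supported in codimension at least $\rho$, the associativity formula for multiplicities (\cite{bh}, Chapter 4) gives
\begin{equation}\label{eq:lead}
\ch(C)\equiv t^\rho\sum_\p\ell(C_\p)\deg(S/\p)\pmod{t^{\rho+1}}.
\end{equation}
The sum is over the primes of height $\rho$ in the support of $C$, and $\deg k=1$.

Everything in this paper rests on the following inequality.

\begin{thm}\label{thm:pos}
Let $M$ be a graded reflexive module which is free at all primes of height less than $\rho$, and let $N$ be a graded module. Let ${\cal P}$ be the set of primes $\p$ of height $\rho$ such that $M_\p$ is not free and $N_\p\ne0$. Then
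$$\ch(\Hom(M^*,N))-\ch(M)\ch(N)\equiv\nu(M,N)\,t^\rho\pmod{t^{\rho+1}},$$
where $\nu(M,N)=\sum_{\p\in{\cal P}}\nu_\p\deg(S/\p)$, and $\nu_\p$ is a nonnegative integer depending only on $M_\p$ and $N_\p$. For $\p\in{\cal P}$,
$$\nu_\p=0\quad\Longleftrightarrow\quad\pd M_\p+\pd N_\p\le\rho-2.$$
When this holds, the natural map $(M\otimes N)_\p\to\Hom(M^*,N)_\p$ is an isomorphism, and these modules have projective dimension $\pd M_\p+\pd N_\p$.
\end{thm}

The elements of ${\cal P}$ are minimal primes of the non-free locus of $M$, so they are homogeneous and finite in number.

The proof needs two lemmas, which go back to Serre \cite{se} and Lichtenbaum \cite{li}. We give the arguments because we need the case of equality when the zeroth homology has infinite length.

\begin{lem}\label{lem:koszul}
Let $(R,{\mathfrak n})$ be a Noetherian local ring, $W$ an $R$-module, and $y=y_1,\ldots,y_s$ a sequence in ${\mathfrak n}$. Suppose that the Koszul homology $H_i(y;W)$ has finite length for all $i\ge1$. Then
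$$\chi_1(y;W):=\sum_{i\ge1}(-1)^{i-1}\ell(H_i(y;W))\ge0,$$
with equality only if $H_i(y;W)=0$ for all $i\ge1$.
\end{lem}

\begin{proof}
We use induction on $s$. The case $s=1$ is clear, so let $s\ge2$ and put $y'=y_2,\ldots,y_s$.

Since $H_s(y;W)=0:_W(y)$ has finite length, no associated prime of $W$ other than ${\mathfrak n}$ contains $(y)$. By prime avoidance (\cite{ka}, Theorem 124), we may add an element of $(y')$ to $y_1$ so that $y_1$ lies in none of these primes. This does not change the Koszul complex up to isomorphism. Now $Z=0:_Wy_1$ has finite length. With $\overline W=W/y_1W$, there is a long exact sequence
$$\cdots\to H_{i-1}(y';Z)\to H_i(y;W)\to H_i(y';\overline W)\to H_{i-2}(y';Z)\to\cdots,$$
in which $H_1(y;W)\to H_1(y';\overline W)$ is onto. Hence $H_i(y';\overline W)$ has finite length for $i\ge1$. The Koszul complex of $y'$ on $Z$ has Euler characteristic $\ell(Z)\sum_i(-1)^i\binom{s-1}{i}=0$. Therefore $\chi_1(y;W)=\chi_1(y';\overline W)$, which is nonnegative by induction.

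Suppose it is zero. By induction, $H_i(y';\overline W)=0$ for $i\ge1$. Taking $i=s-1$ shows that $\overline W$ has no nonzero submodule of finite length. Let $\Gamma$ be the largest submodule of finite length of $W$. As $y_1$ is a nonzerodivisor on $W/\Gamma$, the module $\Gamma/y_1\Gamma$ embeds in $\overline W$. By Nakayama's lemma $\Gamma=0$. Thus $Z=0$, and the long exact sequence gives $H_i(y;W)=0$ for $i\ge1$.
\end{proof}

\begin{lem}\label{lem:tor}
Let $B$ and $N$ be $S$-modules, and let $\p$ be a prime such that $\Tor_i^S(B,N)_\p$ has finite length for all $i\ge1$. Then
$$\sum_{i\ge1}(-1)^{i-1}\ell(\Tor_i^S(B,N)_\p)\ge0,$$
with equality only if every term is zero.
\end{lem}

\begin{proof}
The modules $\Tor_i^S(B,N)$ are the Koszul homology of the elements $x_j\otimes1-1\otimes x_j$ of $S\otimes_kS$ on $B\otimes_kN$. Localize at the preimage of $\p$ under the multiplication map $S\otimes_kS\to S$, and apply Lemma~\ref{lem:koszul}.
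\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Choose a graded free presentation $F_1\to F_0\to M^*\to0$. Since $M$ is reflexive, dualizing gives an exact sequence
$$0\longrightarrow M\longrightarrow F_0^*\longrightarrow F_1^*\longrightarrow B\longrightarrow0,$$
where $B$ is the transpose of $M^*$. The kernel of $F_0^*\otimes N\to F_1^*\otimes N$ is $\Hom(M^*,N)$. Resolving $B$ by this sequence and a free resolution of $M$, we obtain an exact sequence
$$0\to\Tor_2(B,N)\to M\otimes N\to\Hom(M^*,N)\to\Tor_1(B,N)\to0,$$
and isomorphisms $\Tor_i(M,N)\simeq\Tor_{i+2}(B,N)$ for $i\ge1$. Together with (\ref{eq:prod}), these give
$$\ch(\Hom(M^*,N))-\ch(M)\ch(N)=\sum_{i\ge1}(-1)^{i-1}\ch(\Tor_i(B,N)).$$

At a prime where $M$ is free, the presentation splits and $B$ is free. So the modules on the right are supported in codimension at least $\rho$, and the primes of height $\rho$ in their supports lie in ${\cal P}$. By (\ref{eq:lead}), the required congruence holds with
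\begin{equation}\label{eq:nu}
\nu_\p=\sum_{i\ge1}(-1)^{i-1}\ell(\Tor_i(B,N)_\p).
\end{equation}
The description of these Tor modules above shows that $\nu_\p$ depends only on $M_\p$ and $N_\p$. By Lemma~\ref{lem:tor} it is nonnegative, and it vanishes if and only if $\Tor_i(B,N)_\p=0$ for all $i\ge1$.

Fix $\p\in{\cal P}$. Since $M_\p$ is not free, $\pd B_\p=\pd M_\p+2$. Let $L$ be the tensor product of the minimal free resolutions of $B_\p$ and $N_\p$. It is a minimal complex of length $\pd M_\p+\pd N_\p+2$, and $\nu_\p=0$ exactly when $L$ is acyclic. If $L$ is acyclic, it is a minimal resolution over a regular local ring of dimension $\rho$, so its length is at most $\rho$. Conversely, suppose its length is at most $\rho$. Its homology in positive degrees has finite length, so $L$ is acyclic by the acyclicity lemma of Peskine and Szpiro \cite{ps}.

Finally, if $\nu_\p=0$, then $M\otimes N\to\Hom(M^*,N)$ is an isomorphism at $\p$ and $\Tor_i(M,N)_\p=0$ for $i\ge1$. Hence the tensor product of the minimal resolutions of $M_\p$ and $N_\p$ is a minimal resolution of $(M\otimes N)_\p$.
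\end{proof}

\begin{cor}\label{cor:end}
For $N=M^*$, every $\p\in{\cal P}$ satisfies $\nu_\p\ge1$ and $\pd M_\p+\pd M^*_\p\ge\rho-1$.
\end{cor}

\begin{proof}
If $\nu_\p=0$, the identity of $M^*_\p$ lies in the image of $(M\otimes M^*)_\p$, so it factors through a free module. Then $M^*_\p$ and $M_\p$ are free, a contradiction. The second inequality now follows from the theorem.
\end{proof}

\section{Chern Polynomials and Local Freeness}\label{sec:main}

We return to the arrangement $\A$, with $\rho=\rho(\A)$. If $\A$ is not free, Theorem~\ref{thm:pos} applies to $M=\Omega^1$ and to $M=D^1$. The primes of height $\rho$ at which these modules are not free are the ideals $I_X$ of the non-free flats of rank $\rho$, and each has degree one.

We first check that the expected formulas hold below degree $\rho$. For $\Omega^1$ over ${\bf C}$ this is Proposition 5.18 of \cite{ds}. The proof below adapts that of Theorem~\ref{thm:ms} and works over any field.

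\begin{lem}\label{lem:low}
If $M$ is one of the modules in Definition~\ref{def:exp}, with expected roots $b$, then $\ch(M)\equiv\sum_be^{bt}\bmod t^\rho$. If $\A$ is free, the two series are equal.
\end{lem}

\begin{proof}
The free case follows from Terao's theorem, so assume $\rho\le n+1$. Extending the field preserves Hilbert series, so we may choose a linear subspace $L\simeq\PP^{\rho-1}$ of $\PP^n$ which misses all non-free flats. Then ${\cal E}=\widetilde{\Omega^1}|_L$ is a vector bundle of rank $n+1$, and $\widetilde M|_L$ is one of $\wedge^p{\cal E}$, $\wedge^p{\cal E}^*$, ${\cal E}\otimes{\cal E}^*$, ${\cal E}^{\otimes m}$. As $\widetilde M$ is locally free near $L$, a sheafified free resolution of $M$ stays exact on $L$. Thus the Chern character of $\widetilde M|_L$ is $\ch(M)$ modulo $t^\rho$.

Let $\alpha_0,\ldots,\alpha_n$ be any complex numbers with $c_t({\cal E})\equiv\prod(1+\alpha_jt)\bmod t^\rho$. By the splitting principle, the assertion holds with the $\alpha_j$ in place of the $a_j$. So it suffices to prove that $c_t({\cal E})\equiv\pi(\A,t)\bmod t^\rho$, for then we may take $\alpha_j=a_j$.

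Put
$$G(t,u)=\sum_p\ch(D^p)(u-1)^p=\sum_jG_j(t)u^j.$$
With $z=e^{-t}$, the sum on the right in Theorem~\ref{thm:st} equals $\sum_j(-s)^jG_j(t)/(1-z)^{n+1-j}$. Hence $\pi_i$ is the coefficient of $t^iu^{n+1-i}$ in $G$. On the other hand,
$$G(t,u)\equiv\prod_{j=0}^n\big(1-e^{-\alpha_jt}+ue^{-\alpha_jt}\big)\pmod{t^\rho},$$
and the part of total degree $n+1$ of this product is $\prod(u+\alpha_jt)$. So for $i<\rho$, the number $\pi_i$ is the $i$th elementary symmetric function of the $\alpha_j$, as required.
\end{proof}

For a non-free arrangement we may therefore define $\epsilon(M)$ by
$$\ch(M)\equiv\sum_be^{bt}+\epsilon(M)\,t^\rho\pmod{t^{\rho+1}}.$$
If $\rho\le n$ and $M$ has the expected Chern polynomial, then $\epsilon(M)=0$.

\begin{thm}\label{thm:range}
If $\A$ is not free, then
$$\epsilon(\End(\Omega^1))-(n+1)\big(\epsilon(\Omega^1)+\epsilon(D^1)\big)=\sum_X\nu_X.$$
Here $X$ runs over the non-free flats of rank $\rho$, and $\nu_X$ is a positive integer depending only on $\A_X$. In particular, $\rho$ is the least degree in which one of $\ch(\Omega^1)$, $\ch(D^1)$, $\ch(\End(\Omega^1))$ differs from its expected value.
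\end{thm}

\begin{proof}
We have $\sum_{i,j}e^{(a_i-a_j)t}=\sum_ie^{a_it}\cdot\sum_je^{-a_jt}$, and both factors have constant term $n+1$. So the left side is the coefficient of $t^\rho$ in $\ch(\End(\Omega^1))-\ch(D^1)\ch(\Omega^1)$. Apply Theorem~\ref{thm:pos} and Corollary~\ref{cor:end} with $M=D^1$ and $N=\Omega^1$. The localizations of these modules at $I_X$ depend only on $\A_X$.
\end{proof}

Since $\rho\le n+1$ unless $\A$ is free, we get a converse to Terao's theorem.

\begin{cor}
An arrangement is free if and only if $\ch(\Omega^1)$, $\ch(D^1)$ and $\ch(\End(\Omega^1))$ take their expected values modulo $t^{n+2}$.
\end{cor}

We now prove the main result.

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\A$ is locally free.
\item $\Omega^1$, $D^1$ and $\End(\Omega^1)$ have the expected Chern polynomials.
\item $\Omega^1$ and $T^m$ have the expected Chern polynomials, for some $m\ge n-1$.
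\item $c_t(\widetilde{\Omega^1_Y})\equiv\pi(\A,t)\bmod t^{\dim Y}$ for every nonzero free flat $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\A$ is locally free, then $\rho\ge n+1$, and Lemma~\ref{lem:low} gives (2) and (3). Also $\widetilde{\Omega^1_Y}$ is the restriction of the bundle $\widetilde{\Omega^1}$ to $\PP(Y)$, which gives (4).

Suppose that $\A$ is not locally free, so that $3\le\rho\le n$. Then (2) fails by Theorem~\ref{thm:range}. For the other two conditions, fix a non-free flat $X$ of rank $\rho$ and put $\p=I_X$.

Assume (3); then $m\ge2$. The reflexive modules $T^{j+1}$ and $\Hom(D^1,T^j)$ agree off the non-free flats, so they are isomorphic. Repeated use of Theorem~\ref{thm:pos} gives
$$\ch(T^m)-\ch(\Omega^1)^m\equiv t^\rho\sum_{j=1}^{m-1}(n+1)^{m-1-j}\,\nu(\Omega^1,T^j)\pmod{t^{\rho+1}}.$$
By (3) the left side vanishes modulo $t^{n+1}$, so every $\nu(\Omega^1,T^j)$ in the sum is zero. Hence
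$$\pd T^{j+1}_\p=\pd\Omega^1_\p+\pd T^j_\p\le\rho-2\qquad\mbox{for }1\le j\le m-1.$$
It follows that $m\le m\cdot\pd\Omega^1_\p=\pd T^m_\p\le n-2$, a contradiction.

To disprove (4), choose a flat $Y\supset X$ of rank $\rho-2$. It is free, and $\dim Y=n+3-\rho\ge3$. Apply Theorem~\ref{thm:pos} with $M=\Omega^1$ and $N=S_Y$. Since $\pd(S_Y)_\p=\rho-2$ and $\pd\Omega^1_\p\geq1$, the number $\nu=\nu(\Omega^1,S_Y)$ is positive. Write $\ch^Y$ for the Chern character computed over the polynomial ring $S_Y$. On $S_Y$-modules we have $\ch=(1-e^{-t})^{\rho-2}\ch^Y$. Dividing by this factor, we find
$$\ch^Y(\Omega^1_Y)\equiv\ch(\Omega^1)+\nu t^2\equiv\sum_ie^{a_it}+\nu t^2\pmod{t^3},$$
where the second congruence is Lemma~\ref{lem:low}. Therefore $c_2(\widetilde{\Omega^1_Y})=\pi_2-\nu<\pi_2$.
\end{proof}

\begin{rem}
The proof shows that in (4) it is enough to compare second Chern classes. When $\rho=3$, the flat $Y$ is a hyperplane, and the last inequality is the comparison between $\A$ and its Ziegler restriction due to Yoshinaga \cite{yo} and to Abe and Yoshinaga \cite{ay}.
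\end{rem}

\begin{exm}\label{ex:circuit}
Let $\A$ consist of $r+1$ generic hyperplanes in $k^r$, where $r\ge3$, with equations satisfying $l_0+\cdots+l_r=0$. Here $\rho=r$ and $\pi(\A,t)=(1+t)^{r+1}-t^r-t^{r+1}$. Sending $\theta$ to $(\theta(l_i)/l_i)_i$ identifies $D^1$ with the syzygies of the $l_i$. This gives exact sequences
$$0\to D^1\to S(-1)^{r+1}\to S\to k\to0,\qquad 0\to S\to S(1)^{r+1}\to\Omega^1\to0.$$
Therefore
$$\epsilon(\Omega^1)=\frac{(-1)^{r-1}}{(r-1)!},\qquad \epsilon(D^1)=1-\frac1{(r-1)!}.$$
In (\ref{eq:nu}) we have $B=k$ and $N=\Omega^1$, so the origin has $\nu_X=1$.

Now take the essential arrangement of a graph which is not chordal. A graphic arrangement is free exactly when its graph is chordal \cite{er2}. So the non-free flats of least rank come from the shortest chordless cycles of length at least four, and the sum in Theorem~\ref{thm:range} counts these cycles.
\end{exm}

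\begin{exm}\label{ex:signs}
In characteristic zero, consider the arrangement of Edelman and Reiner \cite{er}, defined in $k^4$ by the fifteen nonzero linear forms with coefficients $0$ and $1$. By Example 5.5 of \cite{ms}, it is locally free, $\pi(\A,t)=(1+t)(1+14t+66t^2+104t^3)$, and $D^1=S(-1)\oplus D^1_0$, with
$$0\longrightarrow S(-6)\longrightarrow S(-5)^4\longrightarrow D_0^1\longrightarrow0.$$
Thus $\rho=4$. Since
$$(1-5t)^4/(1-6t)=1-14t+66t^2-104t^3+t^4+\cdots,$$
we get $\epsilon(D^1)=-1/6$. The dual map $S(5)^4\to S(6)$ has a cokernel of length one, so $\epsilon(\Omega^1)=5/6$.

These are the values of Example~\ref{ex:circuit} for $r=4$, interchanged. Taking the product with the Boolean arrangement in $k$ places both examples in $\PP^4$ without changing these numbers. So neither $\epsilon(\Omega^1)$ nor $\epsilon(D^1)$ has a fixed sign, in contrast with the combination in Theorem~\ref{thm:range}.
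\end{exm}

\section{Logarithmic forms in characteristic two}\label{sec:two}

In characteristic two the tensor square of a vector bundle is built from two copies of its exterior square and its Frobenius pullback. The Chern character of the pullback is known, so Theorem~\ref{thm:pos} yields an inequality for the exterior square.

\begin{prop}\label{prop:two}
Suppose ${\rm char}\,k=2$. Let $M$ and $\rho$ be as in Theorem~\ref{thm:pos}, and put $M_2=(\wedge^2M)^{**}$. Then
\begin{equation}\label{eq:sigma}
2\ch(M_2)+\ch(M)(2t)-\ch(M)^2\equiv\sigma\,t^\rho\pmod{t^{\rho+1}}
\end{equation}
for an integer $\sigma\ge\nu(M,M)$.
\end{prop}

\begin{proof}
Let $F^*$ be extension of scalars along the map $S\to S$, $f\mapsto f^2$, graded so that $F^*S(a)=S(2a)$. This map is flat because $S$ is regular (Kunz \cite{ku}). Hence $F^*M$ is reflexive, and applying $F^*$ to a free resolution gives $\ch(F^*M)=\ch(M)(2t)$.

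Let $U\subset\Spec S$ be the open set where $M$ is free, and let ${\cal E}$ be the corresponding bundle on $U$. There are exact sequences
$$0\to\wedge^2{\cal E}\to{\cal E}\otimes{\cal E}\to\Sym^2{\cal E}\to0,\qquad
0\to F^*{\cal E}\to\Sym^2{\cal E}\to\wedge^2{\cal E}\to0.$$
The maps in the second are $1\otimes v\mapsto v^2$ and $vw\mapsto v\wedge w$, which are well defined in characteristic two.

The complement of $U$ has codimension at least two. So for a module which is locally free on $U$, the sections over $U$ form its double dual. Put $\Sigma=(\Sym^2M)^{**}$. Taking sections gives exact sequences of graded modules
$$0\to M_2\to\Hom(M^*,M)\to\Sigma\to C_1\to0,$$
$$0\to F^*M\to\Sigma\to M_2\to C_2\to0,$$
where $C_1$ and $C_2$ vanish on $U$. Eliminating $\ch(\Sigma)$, we see that the left side of (\ref{eq:sigma}) equals
$$\big(\ch(\Hom(M^*,M))-\ch(M)^2\big)+\ch(C_1)+\ch(C_2).$$
Now use Theorem~\ref{thm:pos} for the first term and (\ref{eq:lead}) for the other two.
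\end{proof}

\begin{thm}\label{thm:ineq}
If ${\rm char}\,k=2$ and $\A$ is not free, then
$$\epsilon(\Omega^2)+(2^{\rho-1}-n-1)\,\epsilon(\Omega^1)\ge0,\qquad
\epsilon(D^2)+(2^{\rho-1}-n-1)\,\epsilon(D^1)\ge0,$$
and at least one of the two inequalities is strict.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:two} to $M=\Omega^1$, so that $M_2=\Omega^2$ by (\ref{eq:hull}). The expected terms cancel, because
$$2\sum_{i<j}e^{(a_i+a_j)t}+\sum_ie^{2a_it}=\Big(\sum_ie^{a_it}\Big)^2.$$
We are left with
$$2\epsilon(\Omega^2)+\big(2^\rho-2(n+1)\big)\epsilon(\Omega^1)\ge\nu(\Omega^1,\Omega^1)\ge0,$$
and the same holds for $D^1$ and $D^2$.

If neither inequality is strict, then $\nu(\Omega^1,\Omega^1)=\nu(D^1,D^1)=0$. Let $\p$ be the ideal of a non-free flat of rank $\rho$. Theorem~\ref{thm:pos} gives $2\pd\Omega^1_\p\le\rho-2$ and $2\pd D^1_\p\le\rho-2$. Hence $\pd\Omega^1_\p+\pd D^1_\p\le\rho-2$, contrary to Corollary~\ref{cor:end}.
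\end{proof}

\begin{thm}\label{thm:two}
If ${\rm char}\,k=2$, the following are equivalent:
\begin{enumerate}
\item $\A$ is locally free.
\item $\Omega^p$ has the expected Chern polynomial for every $p$.
\item $\Omega^p$ has the expected Chern polynomial for $p=1,2,n-1,n$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:low} shows that (1) implies (2), and (2) contains (3). Assume (3). By (\ref{eq:hull}), $\ch(\Omega^{n+1-p})=e^{dt}\ch(D^p)$. The expected values satisfy the same relation, since $d=\sum a_i$. So $\Omega^1$, $\Omega^2$, $D^1$ and $D^2$ all have the expected Chern polynomials. If $\rho\le n$, then $\epsilon$ vanishes on these four modules, contradicting Theorem~\ref{thm:ineq}.
\end{proof}

\begin{cor}
In characteristic two, the Hilbert polynomials of the modules $\Omega^p$ determine whether $\A$ is locally free.
\end{cor}

\begin{proof}
They determine $\ch(\Omega^p)$ modulo $t^{n+1}$, and hence $\ch(D^p)$ modulo $t^{n+1}$. By the proof of Lemma~\ref{lem:low} they determine $\pi_0,\ldots,\pi_n$, and $\pi(\A,-1)=0$ gives $\pi_{n+1}$. Now apply Theorem~\ref{thm:two}.
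\end{proof}

\begin{rem}
We do not know whether Theorem~\ref{thm:two} holds in other characteristics for $n\ge4$. A different proof would be needed in characteristic zero, where Proposition~\ref{prop:two} is false.

To see this, take $n=5$, ${\cal Q}=T_{\PP^5}(-1)$ and $M=\bigoplus_jH^0(\wedge^3{\cal Q}(j))$, so that $\rho=6$. The Koszul complex gives $P(M;z)=K(z)/(1-z)^6$, with $K(z)=20-15z+6z^2-z^3$. The bundle $\widetilde{M_2}$ is the Schur functor $S_{(2,2,1,1)}{\cal Q}$. By Bott's theorem, $M_2$ vanishes in negative degrees, has dimension $189$ in degree zero, and agrees with its Hilbert polynomial in positive degrees. The series
$$\frac{K(z)^2-K(z^2)}{2(1-z)^6}$$
has the same Hilbert polynomial. Its numerator has degree six, so it also agrees with that polynomial in positive degrees, but its constant term is $190$. Hence $\sigma=-2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ay} T.~Abe, M.~Yoshinaga, {\em Free arrangements and coefficients of characteristic polynomials}, Math. Z. \textbf{275} (2013), 911--919.

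\bibitem{al} P.~Aluffi, {\em Grothendieck classes and Chern classes of hyperplane arrangements}, Int. Math. Res. Not. (2013), 1873--1900.

\bibitem{au} M.~Auslander, {\em Modules over unramified regular local rings}, Illinois J. Math. \textbf{5} (1961), 631--647.

\bibitem{ab} M.~Auslander, M.~Bridger, {\em Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{bh} W.~Bruns, J.~Herzog, {\em Cohen--Macaulay rings}, Cambridge University Press, 1998.

\bibitem{ds} G.~Denham, M.~Schulze, {\em Complexes, duality and Chern classes of logarithmic forms along hyperplane arrangements}, Adv. Stud. Pure Math. \textbf{62} (2012), 27--57.

\bibitem{er} P.~Edelman, V.~Reiner, {\em A counterexample to Orlik's conjecture}, Proc. Amer. Math. Soc. \textbf{118} (1993), 927--929.

\bibitem{er2} P.~Edelman, V.~Reiner, {\em Free hyperplane arrangements between $A_{n-1}$ and $B_n$}, Math. Z. \textbf{215} (1994), 347--365.

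\bibitem{ka} I.~Kaplansky, {\em Commutative rings}, revised edition, University of Chicago Press, 1974.

\bibitem{ku} E.~Kunz, {\em Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{liao} X.~Liao, {\em Chern classes of logarithmic derivations for free divisors with Jacobian ideal of linear type}, arXiv:1210.6079.

\bibitem{li} S.~Lichtenbaum, {\em On the vanishing of Tor in regular local rings}, Illinois J. Math. \textbf{10} (1966), 220--226.

\bibitem{ms} M.~Musta\c t\u a, H.~Schenck, {\em The module of logarithmic $p$-forms of a locally free arrangement}, J. Algebra \textbf{241} (2001), 699--719; arXiv:math/0001177.

\bibitem{ot} P.~Orlik, H.~Terao, {\em Arrangements of Hyperplanes}, Springer-Verlag, 1992.

\bibitem{ps} C.~Peskine, L.~Szpiro, {\em Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

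\bibitem{ph} N.~A.~Pham, {\em Chern classes of logarithmic derivations for some non-free arrangements}, arXiv:1409.4782.

\bibitem{se} J.-P.~Serre, {\em Local Algebra}, Springer-Verlag, 2000.

\bibitem{st} L.~Solomon, H.~Terao, {\em A formula for the characteristic polynomial of an arrangement}, Adv. Math. \textbf{64} (1987), 305--325.

\bibitem{t} H.~Terao, {\em Generalized exponents of a free arrangement of hyperplanes and Shephard--Todd--Brieskorn formula}, Invent. Math. \textbf{63} (1981), 159--179.

\bibitem{ts} S.~Tsujie, {\em A counterexample to Terao's conjecture for free hyperplane arrangements over ${\bf F}_{121}$}, arXiv:2611.35004.

\bibitem{vw} K.~VandeBogert, M.~E.~Walker, {\em The total rank conjecture in characteristic two}, arXiv:2305.09771.

\bibitem{w} M.~E.~Walker, {\em Total Betti numbers of modules of finite projective dimension}, Ann. of Math. \textbf{186} (2017), 641--646.

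\bibitem{yo} M.~Yoshinaga, {\em On the freeness of 3-arrangements}, Bull. London Math. Soc. \textbf{37} (2005), 126--134.

\end{thebibliography}

\end{document}
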